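\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\e{\mathbb E}
\def\p{\mathbb P}
\def\R{\mathbb R}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Association of the latent roots of real Wishart matrices\\ in the nonnull case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ordered eigenvalues of a real Wishart matrix are
associated for every covariance matrix. Dykstra and Hewett proved this in
1978 for a scalar covariance. We obtain the same property for noncentral
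Wishart matrices, for the two-sample and MANOVA roots and for sample
canonical correlations, with arbitrary parameters. Two examples show that
it can fail just outside these five classical models.
\end{abstract}

\section{Introduction}\label{intro}

Call a function on $\R^p$ increasing when it is nondecreasing in every
coordinate. Following Esary, Proschan and Walkup \cite{EPW}, a random
vector $\ell=(\ell_1,\ldots,\ell_p)$ is \emph{associated} when
\begin{equation}\label{assoc}
\Cov\bigl(f(\ell),g(\ell)\bigr)\ge 0
\end{equation}
for all bounded increasing Borel functions $f$ and $g$. If a $p\times p$
matrix $S$ has real eigenvalues, we list them in decreasing order as
$\lambda(S)=(\lambda_1(S),\ldots,\lambda_p(S))$. A \emph{standard} matrix
or vector has independent real $N(0,1)$ entries. The Wishart law
$W_p(n,\Sigma)$ is the law of $\Sigma^{1/2}GG^T\Sigma^{1/2}$, where $G$ is
a standard $p\times n$ matrix.

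In 1978, Dykstra and Hewett \cite{DH} proved that $\lambda(S)$ is
associated when $S$ has law $W_p(n,I)$. In this null case the density of
the roots is a Vandermonde determinant multiplied by functions of one
variable. It is therefore multivariate totally positive of order two
(MTP$_2$), and the inequality of Fortuin, Kasteleyn and Ginibre
\cite{FKG,KR} applies. In 1980, Perlman and Olkin \cite{PO} used the
association of null roots to prove the unbiasedness of invariant tests.
The same property is behind the eigenvalue product inequality of Genest,
Ouimet and Richards \cite{GOR}, and it is a step in Wang's proof of the
product inequality for Wishart minors \cite{W}.

Are the roots still associated when the null hypothesis is false? As far
as we know, this question has not been settled for real matrices. The
nonnull densities, listed by James \cite{J}, contain one more factor: a
hypergeometric function ${}_0F_0$, ${}_0F_1$, ${}_1F_0$, ${}_1F_1$ or
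${}_2F_1$ of two matrix arguments. The argument of \cite{DH} gives no
control on this factor, and natural total positivity properties of these
functions are known to fail (see Richards \cite{R}).

Our answer is affirmative for all five models.

\begin{Theorem}\label{main}
Let $p,n\ge1$ and $m\ge p$ be integers, let $\Sigma$ and $\Sigma'$ be
positive definite $p\times p$ matrices, let $M$ be a real $p\times n$
matrix and let $G$ be a standard $p\times n$ matrix. Each of the following
vectors $\ell$ is associated.
\begin{enumerate}
\item[(1)] $\ell=\lambda(S)$, where $S$ has law $W_p(n,\Sigma)$.
\item[(2)] $\ell=\lambda(XX^T)$, where $X=M+G$.
\item[(3)] $\ell=\lambda(E^{-1}S)$, where $S$ and $E$ are independent with
laws $W_p(n,\Sigma')$ and $W_p(m,\Sigma)$.
\item[(4)] $\ell=\lambda(E^{-1}XX^T)$, where $X=M+\Sigma^{1/2}G$ and $E$
is independent of $X$ with law $W_p(m,\Sigma)$.
\item[(5)] $\ell=\lambda\bigl((XX^T)^{-1}XY^T(YY^T)^{-1}YX^T\bigr)$, the
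vector of squared sample canonical correlations. Here $X$ is $p\times N$,
$Y$ is $q\times N$, $p\le q$, $N\ge p+q$, and the columns of
$\binom XY$ are independent centered Gaussian vectors with a common
nonsingular covariance.
\end{enumerate}
\end{Theorem}

The statistics of Wilks, Lawley--Hotelling, Pillai and Roy all reject for
large values of an increasing function of the roots. Their rejection
events are thus positively correlated under every alternative. The
following consequences are also free of any condition on the parameters.

\begin{Corollary}\label{cor}
Let $\ell$ be one of the vectors of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If the functions $\phi_1,\ldots,\phi_p$ are nonnegative, and
are all nondecreasing or all nonincreasing, then for every
$J\subset\{1,\ldots,p\}$,
\[
\e\prod_{i=1}^p\phi_i(\ell_i)\ \ge\
\e\prod_{i\in J}\phi_i(\ell_i)\ \e\prod_{i\notin J}\phi_i(\ell_i)
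\ \ge\ \prod_{i=1}^p\e\,\phi_i(\ell_i).
\]
In particular, upper and lower orthant probabilities are at least the
products of their marginals.
\item[(ii)] Two square integrable coordinates of $\ell$, neither of which
vanishes almost surely, have a strictly positive covariance.
\end{enumerate}
\end{Corollary}

Our proof never uses James's densities. It reaches each law by composing
three Markov kernels on ordered spectra, all of which preserve
association. The first is built from rank one perturbations. The law of
one such perturbation goes back to the Dixon--Anderson integral; see
Forrester and Rains \cite{FR}. It was iterated in \cite{DEKV,F} to
construct Wishart spectra with a general covariance. The point here is
that each single step has an MTP$_2$ density, whatever the covariance. The
second kernel is obtained from the first by inversion. The third adds a
standard matrix to a rectangular one, and we treat it by the semigroup
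method of Harris \cite{H} and of Herbst and Pitt \cite{HP}.

Section \ref{proofs} contains the proofs of Theorem \ref{main} and
Corollary \ref{cor}, apart from the study of the third kernel, which
occupies Section \ref{noncentral}. In Section \ref{double} we show that
(1) and (2) cannot be merged: association may fail when the mean and the
covariance are both arbitrary, and also when rows and columns are both
correlated. Section \ref{stab} extends the result to sequences of matrices
and to matrix Brownian motions.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

We rely on four standard facts.
\begin{enumerate}
\item[(A1)] A family of increasing functions of an associated vector is
associated, and so is a family of decreasing functions \cite{EPW}.
\item[(A2)] A limit in law of associated vectors is associated \cite{EPW}.
\item[(A3)] Association and stochastic order can be tested on bounded
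continuous increasing functions \cite{EPW,KKO}. After mollification, one
may take these functions smooth, with bounded gradient.
\item[(A4)] Let $h$ be a smooth positive probability density on a product
of open intervals. If $\partial_i\partial_j\log h\ge0$ for all $i\ne j$,
then $h$ is MTP$_2$ and its law is associated \cite{FKG,KR}.
\end{enumerate}
We also use Weyl's inequality: if $S$ and $S'$ are symmetric and $S'-S$ is
positive semidefinite, then $\lambda(S)\le\lambda(S')$ coordinatewise.

Set $\mathcal C_p=\{x\in\R^p: x_1\ge\cdots\ge x_p\}$ and
$\mathcal C_p^+=\mathcal C_p\cap\R_+^p$.

\begin{Definition}
A Markov kernel $K$ from $\mathcal C_p$ or $\mathcal C_p^+$ to $\R^q$ is
\emph{admissible} if every law $K(x,\cdot)$ is associated, and if
$K(x,\cdot)$ is stochastically smaller than $K(x',\cdot)$ whenever
$x\le x'$.
\end{Definition}

The next lemma is a classical principle for monotone Markov chains (see,
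e.g., \cite{L}).

\begin{Lemma}\label{comp}
Let $K$ be admissible and let $(\zeta,\xi)$ be an associated vector, with
$\xi$ in the domain of $K$. If the law of $\eta$ given $(\zeta,\xi)$ is
$K(\xi,\cdot)$, then $(\zeta,\xi,\eta)$ is associated. In particular, a
composition of admissible kernels is admissible.
\end{Lemma}

\begin{proof}
Let $r(x)$ be the decreasing rearrangement of $x$, or of its positive part
if the domain of $K$ is $\mathcal C_p^+$. This is an increasing continuous
retraction of $\R^p$ onto the domain. For $f$ bounded and increasing,
$\bar f(z,x)=\int f(z,x,y)K(r(x),dy)$ is increasing. Using first the
association of $K(\xi,\cdot)$ and then that of $(\zeta,\xi)$, we get
\[
\e\bigl[(fg)(\zeta,\xi,\eta)\bigr]\ \ge\
\e\bigl[(\bar f\bar g)(\zeta,\xi)\bigr]\ \ge\
\e f(\zeta,\xi,\eta)\ \e g(\zeta,\xi,\eta).
\]
The last assertion follows because stochastic monotonicity is preserved by
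composition.
\end{proof}

The proof of the following proposition is postponed to the end of the
section.

\begin{Proposition}\label{rankone}
Let $s\in\R$ and let $\gamma$ be a standard vector of $\R^n$. The kernel
$R_s$ which sends $x\in\mathcal C_n$ to the law of
$\lambda(\diag(x)+s\gamma\gamma^T)$ is admissible.
\end{Proposition}

We now define our three kernels. Let $G$ be a standard $p\times n$ matrix
and let $E_0$ have law $W_p(m,I)$, with $m\ge p$. For
$x\in\mathcal C_p^+$, put
\begin{align*}
K^{\rm w}_n(x,\cdot)&=\text{law of }
\lambda\bigl(\diag(x)^{1/2}GG^T\diag(x)^{1/2}\bigr),\\
K^{\rm inv}_m(x,\cdot)&=\text{law of }
\lambda\bigl(E_0^{-1/2}\diag(x)E_0^{-1/2}\bigr),\\
K^{\rm nc}_n(x,\cdot)&=\text{law of }
\lambda\bigl((M+G)(M+G)^T\bigr),
\qquad\text{where }\lambda(MM^T)=x\text{ and }n\ge p.
\end{align*}
By the singular value decomposition, the last law depends on $M$ only
through $x$. Theorem \ref{nc} below, whose proof is independent of this
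section, states that $K^{\rm nc}_n$ is admissible.

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $K^{\rm w}_n$ is admissible. Let
$\gamma_1^T,\ldots,\gamma_p^T$ be the rows of $G$, and set
\begin{equation}\label{chain}
T_k=\sum_{i=1}^k x_i\gamma_i\gamma_i^T,\qquad 0\le k\le p.
\end{equation}
The $n\times n$ matrix $T_p=G^T\diag(x)G$ has the same nonzero eigenvalues
as the matrix defining $K^{\rm w}_n(x,\cdot)$, so the two ordered spectra
differ only by final zeros. The vector $\gamma_k$ is independent of
$T_{k-1}$ and its law is rotation invariant. Hence, given $T_{k-1}$, the
law of $\lambda(T_k)$ is $R_{x_k}(\lambda(T_{k-1}),\cdot)$. Proposition
\ref{rankone} and Lemma \ref{comp} show that $\lambda(T_p)$ is associated.
By Weyl's inequality it increases with $x$ for fixed $G$. So $K^{\rm w}_n$
is admissible. This proves (1), since the law in (1) is
$K^{\rm w}_n(\lambda(\Sigma),\cdot)$.

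Next we check that $K^{\rm inv}_m$ is admissible. Monotonicity is again
Weyl's inequality. If $x_p>0$, then
\[
\lambda_i\bigl(E_0^{-1/2}\diag(x)E_0^{-1/2}\bigr)
=1\big/\lambda_{p+1-i}\bigl(\diag(x)^{-1/2}E_0\diag(x)^{-1/2}\bigr).
\]
The matrix on the right has law $W_p(m,\diag(x)^{-1})$. Thus
$K^{\rm inv}_m(x,\cdot)$ is associated, by (1) and (A1). The case $x_p=0$
follows from (A2).

For $n\ge p$, assertion (2) is part of Theorem \ref{nc}. For $n<p$, apply
that theorem to $X^T$ and append zeros.

In (3) and (4), conjugating both matrices by $\Sigma^{-1/2}$ leaves the
roots unchanged. We can therefore write
$\ell=\lambda(E_0^{-1/2}HE_0^{-1/2})$, where $H$ is independent of $E_0$
and is a matrix of type (1) or (2), respectively. The law of $E_0$ is
invariant under orthogonal conjugation, so the law of $\ell$ given $H$ is
$K^{\rm inv}_m(\lambda(H),\cdot)$. Since $\lambda(H)$ is associated, Lemma
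\ref{comp} gives (3) and (4).

It remains to prove (5). Sample canonical correlations do not change when
$X$ and $Y$ are multiplied on the left by invertible matrices. After
regressing $X$ on $Y$, we may thus assume that
\[
X=\Theta Y+Z,
\]
where $Y$ and $Z$ are independent standard matrices and $\Theta$ is a
deterministic $p\times q$ matrix. Choose, measurably in $Y$, an orthogonal
matrix $(Q,Q')$ of order $N$ whose first $q$ columns $Q$ span the row
space of $Y$. Set
\[
H=(XQ)(XQ)^T,\qquad E_0=(XQ')(XQ')^T.
\]
Then $\ell=\lambda((H+E_0)^{-1}H)$, that is, $\ell_i=\mu_i/(1+\mu_i)$ with
$\mu=\lambda(E_0^{-1}H)$. We have $XQ=\Theta YQ+ZQ$ and $XQ'=ZQ'$. Given
$Y$, the matrices $ZQ$ and $ZQ'$ are independent and standard. Finally,
\[
(\Theta YQ)(\Theta YQ)^T=\Theta YY^T\Theta^T
\]
has law $W_p(N,\Theta\Theta^T)$. The law of $\mu$ is therefore obtained by
starting at $\lambda(\Theta\Theta^T)$ and applying in turn $K^{\rm w}_N$,
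$K^{\rm nc}_q$ and $K^{\rm inv}_{N-q}$. By Lemma \ref{comp}, $\mu$ is
associated, and by (A1) so is $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For bounded functions, (i) follows from repeated use of (\ref{assoc}). The
general case follows by monotone convergence.

For (ii), let $k$ be the number of roots that are not almost surely zero.
Thus $k=\min(p,n)$ in cases (1)--(4) and $k=p$ in case (5). The underlying
Gaussian matrices have full support, the roots depend continuously on
them, and every strictly decreasing vector of $(0,1)^k$ is a possible
value of $(\ell_1,\ldots,\ell_k)$. In particular these $k$ roots are
nonconstant. For $i<j\le k$, Hoeffding's identity reads
\[
\Cov(\ell_i,\ell_j)=\iint
\bigl[\p(\ell_i>a,\ \ell_j>b)-\p(\ell_i>a)\p(\ell_j>b)\bigr]\,da\,db .
\]
The integrand is nonnegative by Theorem \ref{main}. For $0<a<b<1$ it
equals $\p(\ell_i\le a)\p(\ell_j>b)$, because $\ell_i\ge\ell_j$, and this
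product is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
Monotonicity in $x$ is Weyl's inequality. For association, the case $s=0$
is trivial. The case $s<0$ reduces to $s>0$ by changing the sign of the
matrix and using (A1). By (A2) we may also assume $x_1>\cdots>x_n$.

We recall the computation of the law of
$y=\lambda(\diag(x)+s\gamma\gamma^T)$ from \cite{FR}. With
$w_i=s\gamma_i^2$, the formula for the determinant of a rank one
perturbation gives
\begin{equation}\label{secular}
\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)}=1-\sum_{i=1}^n\frac{w_i}{z-x_i}.
\end{equation}
When all the $w_i$ are positive, the right-hand side has exactly one zero
in each of the intervals $J_1=(x_1,\infty)$ and $J_j=(x_j,x_{j-1})$,
$2\le j\le n$. Taking residues, and expanding at infinity, we find
\begin{equation}\label{weights}
w_i=-\frac{\prod_j(x_i-y_j)}{\prod_{k\ne i}(x_i-x_k)},
\qquad \sum_i w_i=\sum_j y_j-\sum_i x_i .
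\end{equation}
Conversely, (\ref{weights}) yields positive numbers $w_i$ for every
$y\in J_1\times\cdots\times J_n$. So $y\mapsto w$ is a bijection from this
product of intervals onto $(0,\infty)^n$.

Write $V(y)=\prod_{i<j}(y_i-y_j)$. By (\ref{weights}),
\[
\frac{\partial w_i}{\partial y_j}=\frac{w_i}{y_j-x_i},
\qquad \prod_i w_i=V(x)^{-2}\prod_{i,j}|y_j-x_i| .
\]
Cauchy's determinant formula then shows that the Jacobian of $y\mapsto w$
has absolute value $V(y)/V(x)$. The density of $w$ is proportional to
$\prod_i w_i^{-1/2}e^{-w_i/(2s)}$. Hence $y$ has, on
$J_1\times\cdots\times J_n$, the density
\[
h(y)=c(x,s)\,V(y)\prod_{j=1}^n
\Bigl(e^{-y_j/(2s)}\prod_{i=1}^n|y_j-x_i|^{-1/2}\Bigr).
\]
For $i\ne j$ we have $\partial_i\partial_j\log h=(y_i-y_j)^{-2}>0$, and
(A4) applies.
\end{proof}

\begin{Remark}
Because of the exponent $-1/2$, the mixed derivatives
$\partial_{x_i}\partial_{y_j}\log h$ are negative. The transition density
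is thus MTP$_2$ in $y$ but not in the pair $(x,y)$, so the FKG inequality
cannot be applied to the chain (\ref{chain}) as a whole. Weyl's inequality
supplies the missing monotonicity in $x$.
\end{Remark}

\section{The noncentral case}\label{noncentral}

In this section $n\ge p$, and $G$ is a standard $p\times n$ matrix.

\begin{Theorem}\label{nc}
The kernel $K^{\rm nc}_n$ is admissible.
\end{Theorem}

We equip $\R^{p\times n}$ with the Hilbert--Schmidt inner product. For
$x\in\R^p$, let $D(x)$ be the $p\times n$ matrix with diagonal $x$ and
zeros elsewhere. Given a smooth bounded increasing function $f$ on $\R^p$
with bounded gradient, define
\[
F(X)=f\bigl(\lambda(XX^T)\bigr),\qquad
F_t(X)=\e F(X+\sqrt t\,G),\qquad u_f(t,x)=F_t(D(x)).
\]
For $t>0$ the function $F_t$ is smooth, and $F_t(OXO')=F_t(X)$ for all
orthogonal $O$ and $O'$. In particular $u_f(t,\cdot)$ is symmetric, and
even in each variable.

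Let $1\le j\le n$. Changing the sign of the $j$th column, and also of the
$j$th row if $j\le p$, fixes $D(x)$ and reverses the entries $(i,j)$ with
$i\ne j$. Hence $\nabla F_t(D(x))$ is diagonal, and by invariance
\begin{equation}\label{grad}
\nabla F_t\bigl(OD(x)O'\bigr)=O\,D\bigl(\nabla u_f(t,x)\bigr)\,O'.
\end{equation}

Theorem \ref{nc} rests on the following proposition, which we prove after
the theorem.

\begin{Proposition}\label{mono}
For $t>0$, $x\in\R_+^p$ and $1\le i\le p$, we have
$\partial_i u_f(t,x)\ge0$.
\end{Proposition}

Monotonicity in the noncentrality parameters has been studied in
connection with power functions \cite{PO,GT}. For us it is only a tool. In
terms of Bru's eigenvalue diffusion \cite{B}, it is the comparison
principle for cooperative drifts, familiar for Dyson's Brownian motion
(\cite{AGZ}, Section 4.3). The coefficients are singular, so we give a
direct argument.

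\begin{proof}[Proof of Theorem \ref{nc}]
For $x\in\mathcal C_p^+$, the integral of $f$ against
$K^{\rm nc}_n(x,\cdot)$ is $u_f(1,(\sqrt{x_1},\ldots,\sqrt{x_p}))$.
Stochastic monotonicity therefore follows from Proposition \ref{mono} and
(A3).

Let $g$ be a second function of the same kind as $f$, and let $H$ and
$H_t$ be built from $g$ as $F$ and $F_t$ are built from $f$. Every matrix
can be written $X=OD(x)O'$ with $x\in\R^p_+$. By (\ref{grad}) and
Proposition \ref{mono},
\begin{equation}\label{carre}
\langle\nabla F_t(X),\nabla H_t(X)\rangle
=\sum_{i=1}^p\partial_iu_f(t,x)\,\partial_iu_g(t,x)\ge0 .
\end{equation}
Fix $M$ and set $\varphi(t)=\e[(F_tH_t)(M+\sqrt{1-t}\,G)]$. This function
is continuous on $[0,1]$. For $0<t<1$, the heat equation and (\ref{carre})
give
\[
\varphi'(t)=-\e\bigl[\langle\nabla F_t,\nabla H_t\rangle
(M+\sqrt{1-t}\,G)\bigr]\le0 .
\]
Therefore $\Cov(F(M+G),H(M+G))=\varphi(0)-\varphi(1)\ge0$, and (A3)
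completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
Write $u=u_f$, $v_i=\partial_iu$ and $\nu=n-p$. Set
\[
P(x)=\prod_{i<j}(x_i^2-x_j^2),\qquad \Omega=\{x\in\R^p:P(x)\ne0\},
\]
with $P=1$ if $p=1$.

We begin with the behavior at $t=0$. The function $F$ is locally
Lipschitz, with $|\nabla F(X)|\le C|X|$ almost everywhere. It is smooth
near $D(x)$ for $x\in\Omega$, since the eigenvalues of $D(x)D(x)^T$ are
then simple. From $\nabla F_t(X)=\e\nabla F(X+\sqrt t\,G)$ we deduce that,
for every $T>0$, each $v_i$ is continuous on $[0,T]\times\Omega$ and
satisfies there
\begin{equation}\label{growth}
|v_i(t,x)|\le C_T(1+|x|).
\end{equation}
Since $f$ is increasing, $v_i(0,x)\ge0$ on $\Omega\cap\R^p_+$. Since $u$
is even in $x_i$, we have $v_i(t,x)=0$ when $x_i=0$.

Next we derive an equation for $v_i$. In singular value coordinates,
Lebesgue measure on $\R^{p\times n}$ has a density proportional to
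$|P(x)|\prod_jx_j^{\nu}$ (see, e.g., \cite{AGZ}, Section 4.1). Together
with (\ref{grad}) and an integration by parts, this turns the heat
equation into $2\partial_tu=Lu$, where
\[
L=\Delta+\nu\sum_{j=1}^p\frac1{x_j}\,\partial_j
+\nabla\log|P|\cdot\nabla .
\]
If a smooth function $\psi$ is even in $x_j$, then
$x_j^{-1}\partial_j\psi$ extends smoothly to $x_j=0$, where it equals
$\partial_j^2\psi$. With this convention the equation holds on all of
$(0,\infty)\times\Omega$. We differentiate it with respect to $x_i$, at a
point of $\Omega\cap\R_+^p$ with $x_i>0$. For $j\neq i$, put
$a_j=(x_i-x_j)^{-2}$ and $b_j=(x_i+x_j)^{-2}$, so that $a_j\ge b_j>0$.
Since
\[
\partial_i^2\log|P|=-\sum_{j\ne i}(a_j+b_j),\qquad
\partial_i\partial_j\log|P|=a_j-b_j,
\]
we obtain
\begin{equation}\label{system}
(2\partial_t-L)v_i=\sum_{j\ne i}(a_j-b_j)(v_j-v_i)
-\Bigl(\frac{\nu}{x_i^2}+2\sum_{j\ne i}b_j\Bigr)v_i .
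\end{equation}
Here $Lv_i$ is well defined, because $v_i$ is even in each $x_j$ with
$j\ne i$.

We now construct a barrier. The polynomial $\Delta P$ is even in each
variable and antisymmetric, hence divisible by $P$. Its degree is smaller
than that of $P$, so it vanishes. Consequently
\[
L\log|P|=\frac{\Delta P}{P}
+\nu\sum_{j}\sum_{k\ne j}\frac{2}{x_j^2-x_k^2}=0 .
\]
Also $L|x|^2=2p+2\nu p+2p(p-1)=2np$. Define
\[
h(t,x)=c+|x|^2-\log|P(x)|+(np+1)t,
\]
with $c$ so large that $h\ge|x|^2/2$ on $[0,\infty)\times\Omega$. Then $h$
is even in each $x_j$, and
\begin{equation}\label{barrier}
(2\partial_t-L)h=2 .
\end{equation}

Fix $\varepsilon>0$ and $T>0$, and suppose that
\[
\inf\bigl\{v_i(t,x)+\varepsilon h(t,x):\
1\le i\le p,\ 0\le t\le T,\ x\in\Omega\cap\R_+^p\bigr\}<0 .
\]
By (\ref{growth}), on the set where $v_i+\varepsilon h\le0$ the point $x$
is bounded and $|P(x)|$ is bounded away from zero. The infimum is
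therefore attained at some $(i,t,x)$. There $v_i<0$, which forces $t>0$
and $x_i>0$. Minimality in the index gives $v_j(t,x)\ge v_i(t,x)$ for
every $j$. The right-hand side of (\ref{system}) is thus nonnegative, and
by (\ref{barrier}) the function $\psi=v_i+\varepsilon h$ satisfies
\begin{equation}\label{contra}
(2\partial_t-L)\psi(t,x)\ge2\varepsilon .
\end{equation}
On the other hand, $\psi$ is even in each $x_j$ with $j\ne i$. So $x$ is a
local minimum of $\psi(t,\cdot)$ in $\R^p$, even if one of its coordinates
vanishes. It follows that $\nabla\psi=0$ and $\partial_j^2\psi\ge0$ at
this point, whence $L\psi\ge0$. Minimality in time gives
$\partial_t\psi\le0$. This contradicts (\ref{contra}).

Letting $\varepsilon\to0$, we get $v_i\ge0$ on
$[0,T]\times(\Omega\cap\R_+^p)$. For $t>0$ the inequality extends to
$\R^p_+$ by continuity.
\end{proof}

\section{The doubly perturbed case}\label{double}

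Cases (1) and (2) of Theorem \ref{main} each modify a standard matrix in
one way, by a factor on one side or by a shift. Two modifications can
destroy association.

\begin{Theorem}\label{counter}
Let $G$ be a standard $2\times2$ matrix and let
$A_\theta=\diag(1,\theta)$.
\begin{enumerate}
\item[(1)] For $X=A_\theta GA_\theta$ and all sufficiently small
$\theta>0$, the vector $\lambda(XX^T)$ is not associated.
\item[(2)] There exist $\theta>0$ and a matrix $M$ such that, for
$X=A_\theta(M+G)$, the vector $\lambda(XX^T)$ is not associated.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $(\ell_1,\ell_2)=\lambda(XX^T)$, so that $\ell_1\ell_2=(\det X)^2$.
By (A1) and (A2), it is enough to exhibit a rescaled limit of this pair
that is not associated.

(1) As $\theta\to0$, almost surely,
\[
(\ell_1,\theta^{-4}\ell_2)\longrightarrow(U_1,U_2)
=\bigl(G_{11}^2,\ (G_{22}-G_{12}G_{21}/G_{11})^2\bigr).
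\]
The probability $\p(|G_{22}-a|>1)$ is strictly increasing in $|a|$. Hence
$\p(U_2>1\mid U_1)$ is a strictly decreasing function of $U_1$, and the
events $\{U_1>1\}$ and $\{U_2>1\}$ have a negative covariance.

(2) Let the rows of $M$ be $(1,0)$ and $(\kappa,0)$, and let $\xi$ be the
first row of $M+G$. Letting $\theta\to0$ and then $\kappa\to\infty$, we
get
\[
\bigl(\ell_1,(\kappa\theta)^{-2}\ell_2\bigr)\longrightarrow
\bigl(|\xi|^2,\ \xi_2^2/|\xi|^2\bigr)=\bigl(|\xi|^2,\sin^2\alpha\bigr),
\]
where $\alpha\in[0,\pi/2]$ is the angle between the line $\R\xi$ and the
first axis. Given $|\xi|=r$, the density of $\alpha$ is proportional to
$\cosh(r\cos\alpha)$. For $r'>r$, the ratio
$\cosh(r'\cos\alpha)/\cosh(r\cos\alpha)$ is strictly decreasing in
$\alpha$. So the conditional mean of $\sin^2\alpha$ is strictly decreasing
in $r$, and $\Cov(\mathbf 1_{\{|\xi|>1\}},\sin^2\alpha)<0$.
\end{proof}

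\section{A closure property for associated spectra}\label{stab}

Lemma \ref{comp} controls a whole Markov chain and not only its last
state. This gives a way of producing large associated arrays of
eigenvalues.

\begin{Theorem}\label{closure}
Let $S_0$ be a random symmetric matrix such that $\lambda(S_0)$ is
associated. For each $k\ge0$, let $S_{k+1}$ be obtained from the
$p\times p$ matrix $S=S_k$ by one of the operations below. The operation
and its parameters are deterministic and may depend on $k$. The random
matrices that it uses are independent of $(S_0,\ldots,S_k)$.
\begin{enumerate}
\item[(a)] $S+GBG^T$, with $G$ standard $p\times n$ and $B$ symmetric.
\item[(b)] $S+c(G+G^T)$, with $G$ standard $p\times p$ and $c>0$.
\item[(c)] $G^TSG$, with $G$ standard $p\times n$.
\item[(d)] $Q^TSQ$, with $Q$ uniform among the $p\times q$ matrices with
orthonormal columns.
\item[(e)] $E^{-1/2}SE^{-1/2}$, with $S$ positive semidefinite and $E$ of
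law $W_p(m,I)$, $m\ge p$.
\item[(f)] $(M+cG)(M+cG)^T$, with $S$ positive semidefinite, $G$ standard
$p\times n$, $n\ge p$, $c>0$, and $M=(S^{1/2},0)$.
\end{enumerate}
Then for every $k$ the vector $(\lambda(S_0),\ldots,\lambda(S_k))$ is
associated.
\end{Theorem}

\begin{proof}
By orthogonal invariance, the law of $\lambda(S_{k+1})$ given the past
depends only on $\lambda(S_k)$. In view of Lemma \ref{comp}, we have to
show that the six corresponding kernels are admissible. In (e) and (f)
they are $K^{\rm inv}_m$ and, up to scaling, $K^{\rm nc}_n$. In (a)--(d)
monotonicity is Weyl's inequality, so it remains to prove association for
a deterministic $S$.

After diagonalizing $B$, the kernel of (a) is a composition of kernels
$R_s$. Case (c) is case (a) started from the zero matrix, with $S$ in the
role of $B$. For (b), let $\gamma_1,\gamma_2,\ldots$ be independent
standard vectors of $\R^p$. By (a) and (A1), the spectrum of
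\[
S+c\sqrt{2/N}\,\sum_{i=1}^N(\gamma_i\gamma_i^T-I)
\]
is associated. This matrix converges in law to $S+c(G+G^T)$ by the central
limit theorem, and (A2) applies. For (d), it is enough by iteration to
take $q=p-1$. As $s\to\infty$, the last $p-1$ eigenvalues of
$S+s\gamma_1\gamma_1^T$ converge to those of the compression of $S$ to the
uniform hyperplane $\gamma_1^\perp$. We conclude with Proposition
\ref{rankone} and (A2).
\end{proof}

For example, (c) shows that the singular values of all the partial
products $AG_1\cdots G_k$ are jointly associated, when $A$ is a fixed
matrix and the $G_i$ are independent and standard. Here is the counterpart
in continuous time.

\begin{Corollary}
Let $(B_t)_{t\ge0}$ be a $p\times n$ matrix of independent standard
Brownian motions. For every $p\times n$ matrix $M$, all the
finite-dimensional marginals of the process
$\lambda((M+B_t)(M+B_t)^T)$ are associated. If $n=p$, the same is true of
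$\lambda(A+B_t+B_t^T)$ for every symmetric matrix $A$.
\end{Corollary}

\begin{proof}
After a transposition we may assume $n\ge p$. Observed at increasing
times, the two processes are Markov chains with a deterministic starting
point, whose kernels are those of (f) and (b), respectively.
\end{proof}

\end{document}
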